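\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry,natbib,parskip}
\usepackage[hidelinks]{hyperref}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill$\square$}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{When does a double auction close\\ at the competitive price?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Rasooly (2022) proves that the final price in a market is competitive if trade occurs in exact Marshallian order. We ask how much order is really needed. It is enough that keener traders tend to trade first, and that each trader is stochastically as keen as the best of $k$ random draws, where $k$ grows with the market arbitrarily slowly. For double auctions with a fixed monotone offer rule, we prove a converse. When $k$ is held fixed, the final price converges to a deterministic limit, but this limit is generically not competitive. We determine its worst-case error to within a factor of two for every $k$; the error is of order $1/k$. With zero intelligence traders, shifts that preserve competitive equilibrium can move the limit to any price between zero and the highest valuation.
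\end{abstract}

\section{Introduction}

In Book V of his \textit{Principles}, \cite{marshall} describes a day at the corn market of a country town. The dealers are imperfectly informed, and a good deal of corn may change hands at the wrong price. Even so, he expects the market to close at about the price that equates supply and demand. Experimental economists have examined this expectation since \cite{chamberlin}, who noticed that trades by extramarginal participants can move the equilibrium as the day goes on, and \cite{smith}, who found that double auctions come close to it nonetheless.

One explanation is the `Marshallian path' \citep{brewer,plott}, along which the keenest remaining buyer always trades with the keenest remaining seller. \citet[Proposition 2]{rasooly} formalises this explanation. If trade follows exactly this order, is individually rational, and exhausts the gains from trade, then the final price is the competitive price $p^*$. He motivates the assumed order partly by evidence that it holds roughly, and partly by the fact that offers are monotone in valuations. His result leaves open whether rough order, or monotone offers, would be enough.

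The question has been disputed even for the zero intelligence (ZI) traders of \cite{gode}, whose simulated prices appear to approach $p^*$ within a session. \cite{cliff} object that average ZI prices can be far from $p^*$ in asymmetric markets. However, an average says little about the final price, and the later assessment by \cite{jahnsson} favours Gode and Sunder. \cite{brewer} attribute ZI convergence to a noisy version of the Marshallian path. The closest theoretical work is by \cite{ruijgrok}, who reviews this debate and derives the distribution of the \textit{first} price, found numerically by \cite{othman}. He presents this as a step towards a theory of the complete auction, in which traders leave as they trade. More recently, \cite{riane} have exhibited excess volume and non-Walrasian terminal prices in a different setting, a kinetic model of pairwise bargaining.\footnote{Other explanations of convergence rest on strategy or learning \citep{wilson,friedman,easley}. See \cite{collins} for an experiment that imposes Marshallian order on a posted offer market.}

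We first show that very little order is needed. Call a path $k$-Marshallian if keener traders are more likely to trade next, and if the next trader on each side is stochastically at least as keen as the best of $k$ random draws. Exact order is the case $k=\infty$. We bound the probability that the final price misses $p^*$ by a quantity that falls exponentially in $k$. The bound holds in finite markets, for any individually rational prices. Hence the final price converges to $p^*$ whenever $k\to\infty$, however slowly.

We then analyse the complete double auction, for any monotone offer rule. Each offer is made by the keenest of $k$ randomly chosen traders, so that $k=1$ gives the protocol of Gode and Sunder. For fixed $k$, we prove that the price of the very last trade converges to a deterministic limit, and that this limit differs from $p^*$ on an open and dense set of markets. Together, these results give our main conclusion: \textit{in a generic market, the final price converges to the competitive price if and only if $k\to\infty$}.

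Finally, we measure the failure. Its worst-case size, in units of quantity, lies between an explicit number $\sigma_k$ of order $1/k$ and $2\sigma_k$. In units of price there is no such guarantee. By altering only traders who do not trade in competitive equilibrium, one can make a ZI market close anywhere between zero and the highest valuation.

Section \ref{s:paths} studies noisy Marshallian paths, and Section \ref{s:auction} shows that double auctions generate them. Section \ref{s:closing} analyses the closing price, Section \ref{s:shifts} examines equilibrium preserving shifts, and Section \ref{s:end} concludes. The proofs are in the Appendix.

\section{Noisy Marshallian paths}\label{s:paths}

We use the environment of \cite{rasooly}. A \textit{market} is a pair $(F,G)$ of continuous distribution functions, for buyer valuations and seller costs, with supports $[0,\bar v_b]$ and $[0,\bar v_s]$. We choose units so that $\bar v_b,\bar v_s\le1$. Demand is $d(p)=1-F(p)$ and supply is $s(p)=G(p)$. They cross at a unique price $p^*\in(0,\min\{\bar v_b,\bar v_s\})$, with quantity $q^*\in(0,1)$. Buyers with valuations at most $p^*$ and sellers with costs above $p^*$ are \textit{extramarginal}. The distance between markets is the uniform distance between their distribution functions.

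So that there is an actual last trade, we consider $n$ buyers and $n$ sellers, each of whom trades at most one unit. Let $\varepsilon_n$ be the larger of the uniform distances between their empirical distribution functions and $F$ and $G$. Whenever we let $n\to\infty$, we assume that $\varepsilon_n\to0$, as happens almost surely under independent sampling. We rank buyers from the highest valuation down and sellers from the lowest cost up, breaking ties once and for all. Traders who come earlier in this ranking are \textit{keener}, and those who have not yet traded are \textit{active}.

\begin{definition}
Let $k\in\{1,2,\dots,\infty\}$. A random sequence of trades is a $k$-Marshallian path if the following hold.
\begin{enumerate}
\item Condition on the history so far and on the occurrence of another trade, and let $m$ traders be active on each side. Then, on each side,
\begin{enumerate}
\item a keener active trader is at least as likely to trade next as a less keen one;
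\item for each $r$, the next to trade is among the $r$ keenest active traders with probability at least $1-(1-r/m)^k$.
\end{enumerate}
\item When trade stops, no active buyer's valuation exceeds an active seller's cost.
\item Every price lies between the seller's cost and the buyer's valuation.
\end{enumerate}
\end{definition}

Conditions 2 and 3 are those of a Marshallian path. When $k=\infty$, condition 1 says that trade occurs exactly in order. When $k=1$, part (b) follows from part (a). We allow any dependence on history and any correlation between the two sides.

Let $P_n$ be the final price. For $\delta>0$, let $\eta(\delta)$ be the smallest mass that $F$ or $G$ assigns to any of the four quarters of the interval $[p^*-\delta,p^*+\delta]$. This is positive for all small $\delta$.

\begin{proposition}\label{p:path}
On any $k$-Marshallian path, if $\eta(\delta)>6\varepsilon_n$, then
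\[
\Pr(|P_n-p^*|>\delta)\le 10\exp\{-k\,(\eta(\delta)/2-3\varepsilon_n)\}.
\]
In particular, if $k=k_n\to\infty$, then $P_n\to p^*$ in probability.
\end{proposition}

For $k=\infty$ the bound is zero, and we recover the finite-market form of Rasooly's result. If $F$ and $G$ have densities bounded away from zero near $p^*$, then $\eta(\delta)$ is at least a multiple of $\delta$ for small $\delta$, and integrating the bound gives $\E|P_n-p^*|=O(1/k+\varepsilon_n)$.

Two things could go wrong on a noisy path. Extramarginal trades could move the equilibrium of the remaining market. Also, a very keen trader could be overlooked until the end, leaving the last price almost unconstrained. Condition 1(b) limits the first effect. For the second, condition 1(a) ensures that overlooked traders are unlikely to outlast the far more numerous traders near the margin.

\section{The double auction}\label{s:auction}

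We now derive the order of trade from bidding behaviour. A buyer with valuation $v$ bids $\beta(v,U)$ and a seller with cost $c$ asks $\alpha(c,U)$, where $U$ is uniform on $[0,1]$ and drawn afresh for each offer.

\begin{definition}\label{d:rule}
A monotone offer rule is a pair of measurable functions $\beta,\alpha\colon[0,1]^2\to\mathbb R$ such that
\begin{enumerate}
\item $\beta(v,u)\le v$ and $\alpha(c,u)\ge c$;
\item $\beta$ and $\alpha$ are nondecreasing in their first arguments;
\item $\Pr(\beta(v,U)>x)>0$ whenever $x<v$, and $\Pr(\alpha(c,U)<x)>0$ whenever $x>c$.
\end{enumerate}
\end{definition}

The third condition ensures that gains from trade are eventually found. Truthful offers form one such rule. Another is the ZI rule, $\beta(v,u)=uv$ and $\alpha(c,u)=c+u(1-c)$.

The auction is a sequence of \textit{negotiations}. At each step of a negotiation, a fair coin selects a side, and $k$ active traders on that side are drawn with replacement. The keenest of them \textit{speaks}, that is, makes an offer.\footnote{One may think of $k$ traders racing to raise their hands. When $k=\infty$, the keenest active trader speaks. Choosing the best of $k$ samples is a familiar device in load balancing \citep{mitzenmacher}. Our $k$ is unrelated to the pricing parameter of the $k$-double auction.} Once the highest bid is at least the lowest ask, those two offers \textit{win}, with ties resolved in favour of earlier offers. Their makers trade at the earlier of the two offers and leave, and all offers are cancelled. The auction ends when no active buyer's valuation exceeds an active seller's cost. We call $k$ the \textit{degree of sorting}.

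\begin{proposition}\label{p:auction}
Under any monotone offer rule, the double auction with degree of sorting $k$ generates a $k$-Marshallian path. This remains true if a new monotone rule is chosen after each trade, as a function of the history.
\end{proposition}

The reason is that improving a winning offer cannot make it lose. Competition between offers therefore adds to whatever sorting takes place among the speakers.

\section{The closing price}\label{s:closing}

From now on, we fix a monotone offer rule. Propositions \ref{p:path} and \ref{p:auction} settle the case $k_n\to\infty$, so we turn to a fixed, finite $k$.

\begin{proposition}\label{p:limit}
For every market and every finite $k$, there is a number $p_k=p_k(F,G)\in(0,\bar v_b]$ such that $P_n\to p_k$ in probability. It depends continuously on the market. The numbers of extramarginal buyers and extramarginal sellers who trade, divided by $n$, converge in probability to constants $X_b$ and $X_s$, and
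\[
\operatorname{sign}(p_k-p^*)=\operatorname{sign}(X_b-X_s).
\]
\end{proposition}

We call $p_k$ the \textit{closing price}. In a large market, the active population follows a differential equation, namely (\ref{e:flow}) in the Appendix. The main step is to show that, when trade ends, no gap separates the highest remaining valuation from the lowest remaining cost. Offers from the many remaining traders then confine the last trade to their common boundary $p_k$.

Monotone offers are thus enough to make prices settle. For them to settle at $p^*$, however, the extramarginal trade on the two sides must cancel exactly. This happens when both the market and the rule are symmetric between buyers and sellers. Our next result says that it is exceptional.

\begin{proposition}\label{p:generic}
Fix $\bar v_b$ and $\bar v_s$, and consider the markets with these supports.
\begin{enumerate}
\item For every finite $k$, the markets with $p_k\ne p^*$ form an open and dense set.
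\item There is a dense $G_\delta$ set of markets in each of which, for every sequence $(k_n)$, we have $P_n\to p^*$ in probability if and only if $k_n\to\infty$.
\end{enumerate}
Failure occurs even with linear schedules. Under the ZI rule, if $F$ is uniform on $[0,\epsilon]$ and $G$ is uniform on $[0,1]$, then $p_1>p^*$ for all sufficiently small $\epsilon$.
\end{proposition}

In particular, the claim that ZI prices converge within a session is correct for the final price of a large market, but the claim that the limit is $p^*$ is generically false. No other monotone offer rule repairs it.

How large can the error be? A natural measure is the mass of extramarginal traders who would be willing to trade at the closing price,
\[
\Delta_k=\max\{d(p_k),s(p_k)\}-q^*.
\]
This is zero exactly when $p_k=p^*$. Put $\sigma_1(q)=q(1-q)$ and, for $k\ge2$,
\[
\sigma_k(q)=(1-q)\Big[1-\big(2-(1-q)^{k-1}\big)^{-1/(k-1)}\Big].
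\]

\begin{proposition}\label{p:size}
For every monotone offer rule, market and finite $k$, we have $\Delta_k\le2\sigma_k(q^*)$. Under the ZI rule, for every finite $k$ and $q\in(0,1)$, the supremum of $\Delta_k$ over markets with $q^*=q$ is at least $\sigma_k(q)$.
\end{proposition}

Since $k\sigma_k(q)\to(1-q)\log2$, the worst-case error is of exact order $1/k$. The upper bound depends neither on the offer rule nor on the shapes of supply and demand.

\section{Shifts that preserve competitive equilibrium}\label{s:shifts}

\cite{rasooly} studies reductions in valuations that leave $p^*$ unchanged. On an exact Marshallian path, these cannot affect the final price. For finite $k$, they can do so in every market.

Call $\tilde F$ a \textit{CE preserving contraction} of $F$ if $(\tilde F,G)$ is a market, $\tilde F\ge F$, and $\tilde F=F$ near $p^*$. The map $\tilde F^{-1}\circ F$ is then a competitive equilibrium preserving demand contraction in Rasooly's sense.

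\begin{proposition}\label{p:shifts}
Fix any market and any finite $k$.
\begin{enumerate}
\item Under any monotone offer rule, the closing prices obtainable by CE preserving contractions form an interval with $p^*$ in its interior.
\item Under the ZI rule, this interval contains $(0,p^*]$.
\item Under the ZI rule, every $p\in(0,\bar v_b)$ is the closing price of some market $(\tilde F,\tilde G)$ with $\tilde F=F$ on $[p^*,1]$ and $\tilde G=G$ on $[0,p^*]$.
\end{enumerate}
\end{proposition}

The two directions in part 1 correspond to the two changes made to buyers in Rasooly's `low values' treatment. Moving extramarginal buyers towards zero makes $X_b$ small, so the market closes below $p^*$. Moving the other buyers down towards $p^*$ makes $X_s$ small, so the market closes \textit{above} $p^*$. Part 3 says that knowing the competitive price and quantity, and even the valuation of everyone who trades in equilibrium, places essentially no restriction on the ZI closing price.

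\section{Concluding remarks}\label{s:end}

The Marshallian argument has two parts: the exit of traders makes prices settle, and the order of exit makes them settle at $p^*$. We have shown that monotone offers suffice for the first part. The second holds whenever sorting grows without bound and, in a generic market, only then.

Some questions remain. We have not closed the factor of two in Proposition \ref{p:size}. We also give no rate in $n$ for Proposition \ref{p:limit}, and the extreme closing prices in Proposition \ref{p:shifts} may become visible only in very large markets. Lastly, while Propositions \ref{p:path} and \ref{p:auction} allow traders to learn between trades, the converse assumes a fixed offer rule. It would be interesting to know how much learning can substitute for sorting. The prediction that some downward shifts push the closing price above $p^*$ suggests an experimental test.

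\appendix
\section{Proofs}

Exchanging buyers with sellers and reversing the price axis gives the \textit{mirror image} of an argument. We repeatedly use the fact that, for any $x$, every trade involves a buyer with valuation above $x$ or a seller with cost at most $x$.

\begin{proof}[Proof of Proposition \ref{p:path}]
An $\infty$-Marshallian path is $k$-Marshallian for every $k$, so we may take $k$ finite. Write $\eta=\eta(\delta)$, and put
\[
h=k/n,\qquad \ell=\lfloor n(\eta/2-\varepsilon_n)\rfloor,\qquad Q=\lfloor n(q^*+\varepsilon_n)\rfloor .
\]
Continuity of $F$ gives $\varepsilon_n\ge1/(2n)$, so $\ell\ge n(\eta/2-3\varepsilon_n)>0$. We show that the last buyer's valuation exceeds $p^*+\delta$ with probability at most $5e^{-h\ell}$. The mirror image and condition 3 then complete the proof. We may assume $h\ell\ge1$. Let $\tau$ be the number of trades.

\textit{Step 1.} Let $R_j$ be the number of the $D$ keenest buyers who are active after $j$ trades. By condition 1(b), a further trade leaves $R_j$ unchanged with probability at most $e^{-hR_j}$. Given the history and $\tau>j$, with $R_j\ge1$, the expectation of $e^{hR_{j+1}}-1$ is therefore at most
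\[
e^{h(R_j-1)}+e^{-hR_j}\big(e^{hR_j}-e^{h(R_j-1)}\big)-1=e^{-h}(e^{hR_j}-1).
\]
The same bound is trivial if $R_j=0$. By induction,
\begin{equation}\label{e:exp}
\E\big[(e^{hR_j}-1)\mathbf 1\{\tau\ge j\}\big]\le e^{h(D-j)} .
\end{equation}
The same holds for sellers.

\textit{Step 2.} At most $Q$ buyers have valuations above $p^*$, and at most $Q$ sellers have costs at most $p^*$. If $\tau\ge Q+2\ell$, then one of these groups has at least $\ell$ active members after $Q$ trades. By (\ref{e:exp}) and Markov's inequality, this has probability at most $2/(e^{h\ell}-1)$.

Let $y=p^*+\delta/2$. At least $n(q^*+\eta-\varepsilon_n)\ge Q+2\ell$ sellers have costs at most $y$. If $\tau<Q+2\ell$, one of them never trades. By condition 2, every buyer with valuation above $y$ then trades.

\textit{Step 3.} Let $D$ and $D'$ count the buyers with valuations above $y$ and above $p^*+\delta$, and let $R_j$ and $R'_j$ count the active ones. We have $D-D'\ge n(\eta-2\varepsilon_n)\ge2\ell$. Put $j_0=D-\ell$. On $\{\tau\ge j_0\}$ we have $R_{j_0}\ge\ell$. Consider $Y_j=R_j'/R_j$ from time $j_0$, stopped when $R_j=1$ or trade ends.

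By condition 1(a), if the next buyer belongs to the larger group, then he belongs to the smaller group with probability at least $Y_j$. Since $(R'_j-Y_j)/(R_j-1)=Y_j$, the process $Y$ is a supermartingale. If all $D$ buyers trade and the last buyer's valuation exceeds $p^*+\delta$, then $\tau\ge j_0$ and $Y$ stops at $1$. By (\ref{e:exp}), this has probability at most
\[
\frac1\ell\,\E\big[R'_{j_0}\mathbf 1\{\tau\ge j_0\}\big]\le\frac{e^{h(D'-j_0)}}{h\ell}\le e^{-h\ell}.
\]
Finally, $2/(e^{h\ell}-1)+e^{-h\ell}\le5e^{-h\ell}$ when $h\ell\ge1$.
\end{proof}

\subsection*{A single negotiation}

A \textit{state} is a pair $z=(\mu,\nu)$ of finite nonnegative measures on $[0,1]$, describing active buyers and sellers. It is \textit{live} if $(\mu\otimes\nu)\{v>c\}>0$. For a signed measure, let $\|\mu\|=\sup_I|\mu(I)|$ over intervals $I$, and put $\|z\|=\|\mu\|+\|\nu\|$. The set of states is complete in this norm.

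In a live state, let $\hat\mu$ be the law of the maximum of $k$ draws from the normalisation of $\mu$. Define $\hat\nu$ from $\nu$ using the minimum. These are the laws of the speakers, and they define a negotiation with independent offers. Let $N$ be its length, $V$ and $C$ the valuation and cost of the winners, and $\pi$ the price. Put
\[
\Phi(z)=(\text{law of }V,\ \text{law of }C).
\]
When $z$ gives mass $1/n$ to each active trader, this describes the finite auction exactly.

Let $A(x)$ be the probability that a given offer is an ask of at most $x$, and $B(x)$ the probability that it is a bid above $x$. In a live state both are positive for some $x$, by Definition \ref{d:rule}. The negotiation is over once both kinds of offer have appeared, so
\begin{equation}\label{e:length}
\E N\le 1/A(x)+1/B(x).
\end{equation}
Part (c) of the next lemma is the price formula of \cite{ruijgrok}. We give a short proof that needs no smoothness.

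\begin{lemma}\label{l:neg}
In a live state, the following statements and their mirror images hold.

(a) Suppose that some set of bids in a sequence of offers is raised, and that a bid outside this set now wins. Then the same bid won originally.

(b) The law of $V$ has a nondecreasing density $w\le\E N$ with respect to $\hat\mu$.

(c) $\Pr(\pi>x)=B(x)/(A(x)+B(x))$.
\end{lemma}

\begin{proof}
(a) Raising bids cannot delay the end of the negotiation. At the new ending time, the winning bid is also the earliest highest bid in the original sequence, and it meets the same lowest ask. So the original negotiation ends then, with the same winner.

(b) The density is
\[
w(v)=\tfrac12\sum_{i\ge1}\Pr(\text{offer $i$ wins when it is replaced by the bid }\beta(v,U_i)).
\]
By (a), a winning bid still wins when it alone is raised, so each event in the sum grows with $v$. Each is contained in $\{N\ge i\}$, which depends only on earlier offers.

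(c) No trade occurs before the first offer that is either a bid above $x$ or an ask of at most $x$. Suppose that this offer is a bid. Either it trades at once with a standing ask above $x$, or the standing bid and any standing ask exceed $x$ from then on. In both cases $\pi>x$. If the offer is an ask, then similarly $\pi\le x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:auction}]
Conditions 2 and 3 are immediate. When a buyer speaks, he is the $r$th keenest of the $m$ active buyers with probability $a_r=(1-\frac{r-1}m)^k-(1-\frac rm)^k$. (For $k=\infty$, take $a_1=1$.) If his valuation is $v_r$, then he trades next with probability $a_rw(v_r)$. Both factors are nonincreasing in $r$, which gives condition 1(a). Reweighting a distribution on ranks by a nonincreasing density can only increase the probability of each initial segment, which gives 1(b). Sellers are treated in the same way. The argument concerns one negotiation at a time, so the rule may change between negotiations.
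\end{proof}

\subsection*{The large market}

In the remaining lemmas, $k$ is finite and fixed.

\begin{lemma}\label{l:lip}
Every live state has a neighbourhood of live states on which, for some $L$, we have $\Phi(z)\le Lz$ and $\|\Phi(z)-\Phi(z')\|\le L\|z-z'\|$.
\end{lemma}

\begin{proof}
Choose $x_-<x<x_+$ with $\nu([0,x_-])>0$ and $\mu([x_+,1])>0$. On a small neighbourhood these masses are bounded below, so $A(x),B(x)\ge\rho$ for some $\rho>0$. Since $\hat\mu\le k\mu/\mu([0,1])$, and likewise for sellers, the first claim follows from (\ref{e:length}) and Lemma \ref{l:neg}(b). The maps $\mu\mapsto\hat\mu$ and $\nu\mapsto\hat\nu$ are Lipschitz on this neighbourhood.

Fix an interval $I$ and $j\ge2$. The event $\{N=j,\ V\in I\}$ depends on the first $j$ offers. Change their laws from those of $z$ to those of $z'$, one at a time. When changing offer $i$, condition on its side, on $U_i$, and on all other offers and speakers. The indicator of the event then depends only on how offer $i$ compares with the other $j-1$ offers, and on whether its speaker's valuation is in $I$. By monotonicity of the rule, it is constant on each of at most $2j+1$ intervals of valuations or costs.

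The indicator vanishes if two of the first $j-1$ offers, other than offer $i$, cross. The probability that none cross is at most $2(1-\rho)^{j-2}$. Hence $\Pr(V\in I)$ changes by at most
\[
\sum_{j\ge2}2j(2j+1)(1-\rho)^{j-2}\,\max\{\|\hat\mu-\hat\mu'\|,\|\hat\nu-\hat\nu'\|\}.
\]
The same bound applies to $C$.
\end{proof}

Let $z_0$ be the pair of measures with distribution functions $F$ and $G$. Define the \textit{flow} $z_t=(\mu_t,\nu_t)$, where $t$ is the quantity traded, by
\begin{equation}\label{e:flow}
z_t=z_0-\int_0^t\Phi(z_u)\,du .
\end{equation}
An equivalent equation is $z_t=e^{-Lt}z_0+\int_0^te^{-L(t-u)}(Lz_u-\Phi(z_u))\,du$. By Lemma \ref{l:lip}, its right side preserves nonnegativity and is a contraction on continuous paths near $z_0$ over a short time interval. The same holds starting from any live state. So (\ref{e:flow}) has a unique maximal solution in live states, on an interval $[0,T)$.

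Both measures decrease and have total mass $1-t$. Thus $T\le1$, the measures are atomless, and the limit $z_T$ exists. It is not live, since otherwise the solution could be extended. For $t<T$, Lemma \ref{l:lip} and compactness show that $z_t$ is at least a positive multiple of $z_0$.

\begin{lemma}\label{l:gap}
We have $T<1$ and $\max\operatorname{supp}\mu_T=\min\operatorname{supp}\nu_T$.
\end{lemma}

\begin{proof}
Let $\bar v=\min\{\bar v_b,\bar v_s\}$. If $T=1$, put $a=0$ and $b=\bar v$. Otherwise put $a=\max\operatorname{supp}\mu_T$ and $b=\min\operatorname{supp}\nu_T$. Then $a\le b$ because $z_T$ is not live, and $b\le\bar v$ because sellers with costs above $\bar v_b$ never trade. It suffices to rule out $a<b$.

Suppose that $a<x_1<x_2<x_3<x_4<b$. Put $I=(a,x_1]$, $K=(x_1,x_2]$, $J=[x_4,1]$ and $m=1-t$. We write $\lesssim$ for an inequality up to a positive constant independent of $t<T$.

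\textit{Step 1: the masses around the gap are comparable.} By Lemma \ref{l:neg}(b), buyers with valuation $v$ leave at the proportional rate $f_t(v)w_t(v)$, where
\[
f_t(v)=\frac km\Big(\frac{\mu_t([0,v])}{m}\Big)^{k-1}.
\]
This rate is nondecreasing in $v$. So the ratio of the buyer mass in a higher interval to that in a lower interval cannot increase over time. The mirror image holds for sellers. Moreover, all buyers in $I$ eventually trade, necessarily with sellers in $[0,x_1]$. All sellers in $[x_4,b)$ eventually trade, necessarily with buyers in $J$. These facts give
\begin{align*}
\mu_t(I)&\le\nu_t([0,x_1])\lesssim\nu_t(K)\le\nu_t([0,x_3])\lesssim\nu_t([x_4,b))\\
&\le\mu_t(J)\le\mu_t((x_1,1])\lesssim\mu_t(I).
\end{align*}
All these masses are therefore comparable to $g=\mu_t(J)$, and $0<g\le T-t$. The chain also gives $\mu_t([0,x_1])\gtrsim m$ and $\nu_t((x_2,1])\gtrsim m$. Consequently
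\[
f_t(x_4)\gtrsim 1/m,\qquad\hat\nu_t(K)\gtrsim g/m,\qquad\hat\mu_t(J)\ge g/m .
\]

\textit{Step 2: buyers in $J$ leave too quickly.} Call an offer \textit{quiet} if it comes from a buyer with valuation at most $x_1$ or a seller with cost above $x_3$. An offer fails to be quiet with probability $\theta\lesssim g/m$. Consider a sequence of offers that begins with the following three, each preceded by any number of quiet offers:
\begin{enumerate}
\item an ask below $x_3$ from a seller in $K$;
\item a marked bid $\beta(v,U_i)$, where $U_i$ satisfies $\beta(x_4,U_i)>x_3$;
\item a bid above $x_3$ from a buyer in $J$.
\end{enumerate}
The marked bid wins if $v=x_4$ and loses if $v=x_1$. For a given position $i$, different lengths of the quiet runs give disjoint events. Summing over all three lengths in the formula for $w_t$, and using Definition \ref{d:rule}, we get
\[
w_t(x_4)-w_t(x_1)\gtrsim\theta^{-3}\,\hat\nu_t(K)\,\hat\mu_t(J)\gtrsim m/g .
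\]
It follows that
\[
-\frac{d}{dt}\log\frac{\mu_t(J)}{\mu_t(I)}\ge f_t(x_4)\big(w_t(x_4)-w_t(x_1)\big)\gtrsim\frac1g\ge\frac1{T-t}.
\]
Hence $\mu_t(J)/\mu_t(I)\to0$ as $t\to T$, contradicting Step 1.
\end{proof}

Define $p_k$ to be the common value in Lemma \ref{l:gap}. Since $\mu_T$ and $\nu_T$ are nonzero and atomless, $0<p_k<1$, and clearly $p_k\le\bar v_b$. All buyers above $p_k$ and all sellers below it trade, so
\begin{equation}\label{e:vol}
T\ge\max\{d(p_k),s(p_k)\}\ge q^*.
\end{equation}
The next proof adapts the fluid limit method of \cite{kurtz}.

\begin{lemma}\label{l:stable}
The state $z_T$ depends continuously on the market. The terminal state of the finite auction converges to $z_T$ in probability, and hence its number of trades $\tau$ satisfies $\tau/n\to T$ in probability.
\end{lemma}

\begin{proof}
Fix $t<T$. By compactness, there are $r,L>0$ such that Lemma \ref{l:lip} holds on the ball of radius $r$ around $z_u$ for every $u\le t$. By Gronwall's inequality, the flows of markets converging to $(F,G)$ eventually exist on $[0,t]$ and converge there to $z$.

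Let $Z_j$ be the state of the finite auction after $j$ trades. Stop at $j=\lfloor nt\rfloor$, or earlier if $\|Z_j-z_{j/n}\|\ge r$. Up to this time,
\[
Z_j=Z_0-\frac1n\sum_{i<j}\Phi(Z_i)+M_j .
\]
On any fixed interval, each component of $M_j$ is a martingale with increments at most $1/n$ in absolute value. Its maximum tends to zero in probability by Doob's inequality.

To make this uniform over intervals, partition $[0,1]$ into finitely many intervals, each with $F$-mass and $G$-mass below $\zeta$. For large $n$, the same bound holds for their $Z_0$-masses. Since $0\le Z_0-Z_j\le Z_0$ and $\Phi(Z_i)\le LZ_0$, any part of one cell contributes at most $(1+L)\zeta$ to a component of $M_j$. An interval is a union of whole cells and at most two such parts. As $\zeta$ is arbitrary, $\max_j\|M_j\|\to0$ in probability. The discrete Gronwall inequality now shows that early stopping has vanishing probability, and that $Z_{\lfloor nt\rfloor}\to z_t$ in probability.

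It remains to control trade after $t$. From any state, in a flow or in the finite auction, the mass of future trades is at most $\Gamma(z)=\mu((p_k,1])+\nu([0,p_k])$. Here $p_k$ is that of the market $(F,G)$. The function $\Gamma$ is continuous and $\Gamma(z_t)\le2(T-t)$. Letting $t\to T$ proves both claims.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:limit}]
For each $\delta>0$, both $\mu_T((p_k-\delta,1])$ and $\nu_T([0,p_k+\delta))$ are positive. By Lemma \ref{l:stable}, they stay positive in nearby markets, whose closing prices must therefore lie within $\delta$ of $p_k$. This proves continuity.

Next fix $p_k<y<x<1$. Put $\gamma=\nu_T([0,y])/2>0$ and $\kappa=\Pr(\alpha(y,U)\le x)>0$. Call a negotiation \textit{late} if it starts with at least $\gamma n$ sellers with costs at most $y$ and at most one buyer with valuation above $x$. With probability tending to one, at least $\gamma n$ such sellers are left at the end. No buyer above $x$ is then left, so the last negotiation is late.

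In a late negotiation with $m$ traders on each side, $B(x)\le k/(2m)$ and $A(x)\ge\kappa\gamma n/(2m)$. By Lemma \ref{l:neg}(c), its price exceeds $x$ with conditional probability at most $k/(\kappa\gamma n)$. For any $\zeta>0$, the index of the last negotiation lies within $\zeta n$ of $Tn$ with probability tending to one. A union bound over these indices gives
\[
\limsup_n\Pr(P_n>x)\le 2\zeta k/(\kappa\gamma).
\]
Let $\zeta\to0$. Together with the mirror image, this proves $P_n\to p_k$.

Finally, Lemma \ref{l:stable} gives the limits $X_b=(\mu_0-\mu_T)([0,p^*])$ and $X_s=(\nu_0-\nu_T)((p^*,1])$. Counting trades on each side,
\[
T=X_b+q^*-\mu_T((p^*,1])=X_s+q^*-\nu_T([0,p^*]).
\]
Thus
\begin{equation}\label{e:bal}
X_b-X_s=\mu_T((p^*,1])-\nu_T([0,p^*]),
\end{equation}
and the right side has the sign of $p_k-p^*$ by Lemma \ref{l:gap}.
\end{proof}

\subsection*{The location of the closing price}

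\begin{proof}[Proof of Proposition \ref{p:generic}]
\textit{Part 1.} The set is open because $p_k$ and $p^*$ are continuous. Suppose that $p_k=p^*$ throughout a nonempty open set $\mathcal U$, and take a market in $\mathcal U$. For small $t$, the state $z_t/(1-t)$ is again a market in $\mathcal U$. It has the same closing price, because $\Phi$ is unchanged by scaling and the flow is unique. So it has the same competitive price, that is, $\mu_t((p^*,1])=\nu_t([0,p^*])$. Differentiating at $t=0$ shows that the first negotiation satisfies
\begin{equation}\label{e:first}
\Pr(V\le p^*)=\Pr(C>p^*)\quad\text{in every market in }\mathcal U.
\end{equation}

Now replace each buyer valuation $v$ by $\psi(v)$, where $\psi$ is an increasing homeomorphism of $[0,1]$ with $\psi(v)<v$ on $(0,p^*)$ and $\psi(v)=v$ elsewhere. If $\psi$ is close to the identity, the new market lies in $\mathcal U$. It has the same $p^*$. Couple the two first negotiations by applying $\psi$ to the valuation of each buyer who speaks.

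If $C>p^*$ in either negotiation, then all asks up to its end exceed $p^*$. The altered bids are at most $p^*$ and play no part. So the event $\{C>p^*\}$ is the same in both.

By Lemma \ref{l:neg}(a), if $V>p^*$ originally, then $V>p^*$ after the change. The converse fails with positive probability. To see this, choose $0<x_1<x_2<x_3$ and a nondegenerate closed interval $H\subset(x_3,p^*)$ on which $\psi\le x_1$. Let the first three offers of the original sequence be an ask in $(x_1,x_3)$ from a seller in $(x_1,x_2]$, a bid above $x_3$ from a buyer in $H$, and a bid above $x_3$ from a buyer above $p^*$. The second offer is the winning bid originally, and the third is the winning bid after the change. Thus the left side of (\ref{e:first}) strictly falls while the right side is unchanged, a contradiction.

\textit{Part 2.} Pairs of continuous distribution functions on $[0,\bar v_b]$ and $[0,\bar v_s]$ form a complete metric space. Strict monotonicity is a countable intersection of open conditions, so our markets form a Baire space. By part 1, the markets with $p_k\neq p^*$ for all finite $k$ form a dense $G_\delta$ set. Take such a market. If $k_n\to\infty$, then $P_n\to p^*$ by Propositions \ref{p:path} and \ref{p:auction}. Otherwise $k_n$ equals some finite $k$ along a subsequence, on which $P_n\to p_k\ne p^*$.

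\textit{The linear example.} Let $\epsilon\le1/8$. Here $p^*=q^*=\epsilon/(1+\epsilon)$, so $X_s\le\epsilon-p^*\le\epsilon^2$. Put $x=p^*-\epsilon^2$ and consider $t\le\epsilon/8$. Call an offer \textit{serious} if it is a bid above $x$ or an ask of at most $\epsilon$. Omitting the common factor $1/(2(1-t))$, a given offer is
\begin{itemize}
\item serious with probability at most $(2\epsilon)^2+\epsilon^2$;
\item a bid above $x$ from a buyer in $(p^*-\epsilon^2/2,p^*]$ with probability at least $(3\epsilon/8)(\epsilon/2)$;
\item an ask of at most $x$ from a seller in $[0,\epsilon/4]$ with probability at least $(\epsilon/8)(\epsilon/2)$.
\end{itemize}
If the first two serious offers are of the last two kinds, in that order, then an extramarginal buyer trades. This has probability at least $(3/80)(1/80)$. So $X_b\ge3\epsilon/51200$, which exceeds $X_s$ for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:size}]
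Write $q=q^*$, and let $y$ solve
\[
y'=-\big(y/(1-t)\big)^k,\qquad y(0)=1-q.
\]
For $k=1$, $y=(1-q)(1-t)$. For $k\ge2$, $y^{1-k}=(1-q)^{1-k}+(1-t)^{1-k}-1$. In both cases $1-q-y(q)=\sigma_k(q)$.

\textit{Upper bound.} By Lemma \ref{l:neg}(b), $\Pr(V\le p^*)\le\hat\mu_t([0,p^*])$. So $Y(t)=\mu_t([0,p^*])$ satisfies $Y'\ge-(Y/(1-t))^k$, and hence $Y\ge y$ on $[0,q]$. Therefore $\mu_q((p^*,1])\le\sigma_k(q)$. The mirror image gives $\nu_q([0,p^*])\le\sigma_k(q)$. Every later trade uses a member of one of these two groups, so $T\le q+2\sigma_k(q)$. Now apply (\ref{e:vol}).

\textit{Lower bound.} Fix $\delta\in(0,\sigma_k(q))$ and a small $\zeta>0$. Put $\epsilon=\zeta^2$ and $x=(q-\zeta)\epsilon$. Let $G$ be uniform on $[0,\epsilon]$, and let $F$ be uniform on each of the following intervals, with the masses shown.
\[
\begin{array}{c|ccccc}
\text{interval}&[0,\zeta\epsilon]&[\zeta\epsilon,x]&[x,q\epsilon]&[q\epsilon,1/2]&[1/2,1]\\ \hline
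\text{mass}&1-q-\delta-\zeta&\zeta&\delta&\zeta&q-\zeta
\end{array}
\]
Then $p^*=q\epsilon$ and $q^*=q$. Also $T\le d(\zeta\epsilon)+s(\zeta\epsilon)=q+\delta+2\zeta$.

Up to time $t_0=q-2\zeta$, buyers above $1/2$ have mass at least $\zeta$, so the state is live. Compare a negotiation at such a time with one in which every ask is uniform on $[0,1]$, independently of the speaker's cost. In the latter, $C$ has law $\hat\nu_t$, and the expected length is at most $8+4/\zeta$, by (\ref{e:length}) at the price $1/4$. Each ZI ask can be coupled to equal such an ask with probability at least $1-\epsilon$. So the true law of $C$ is within $\epsilon(8+4/\zeta)=O(\zeta)$ of $\hat\nu_t$ in total variation.

Consequently $W(t)=\nu_t((x,1])$ satisfies $W'=-(W/(1-t))^k+O(\zeta)$ on $[0,t_0]$, with $W(0)=1-q+\zeta$. By Gronwall's inequality,
\[
\nu_{t_0}([0,x])=1-t_0-W(t_0)\to\sigma_k(q)\quad\text{as }\zeta\to0.
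\]
If $p_k>x$, all these sellers trade, so $T\ge t_0+\nu_{t_0}([0,x])$. For small $\zeta$ this contradicts the bound on $T$. Hence $p_k\le x$ and $\Delta_k\ge d(x)-q=\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:shifts}]
The CE preserving contractions form a convex set, as do the markets in part 3. By continuity, the closing prices in each case form an interval.

We first observe that $X_s$ has a positive lower bound that is unaffected by changes to $F$ and $G$ below $p^*$. Choose $p^*<x_1<x_2<x_3<\min\{\bar v_b,\bar v_s\}$. Let $2t_0$ be the smaller of the initial masses of sellers in $(p^*,x_1]$ and buyers in $[x_3,1]$. For $t\le t_0$, each group makes a given offer with probability at least $t_0^k/2$. So, with probability bounded below, a negotiation opens with an ask below $x_2$ from the first group and a bid above $x_2$ from the second. An extramarginal seller then trades. Likewise, $X_b$ has a positive lower bound that is unaffected by changes above $p^*$.

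\textit{Part 1.} For small $\epsilon$, compress the valuations in $[p^*+\epsilon,\bar v_b]$ linearly onto $[p^*+\epsilon,p^*+2\epsilon]$. Then $X_s\le G(p^*+2\epsilon)-G(p^*)\to0$. So the closing price exceeds $p^*$ for small $\epsilon$.

Alternatively, let $F_\epsilon$ be the image of $F$ under the piecewise linear map that fixes $0$, sends $p^*-2\epsilon$ to $\epsilon$, and fixes $[p^*-\epsilon,1]$. Buyers below $\epsilon$ can trade only with sellers below $\epsilon$, so
\[
X_b\le\zeta_\epsilon:=G(\epsilon)+F(p^*)-F(p^*-2\epsilon)\to0 .
\]
So the closing price is below $p^*$ for small $\epsilon$. Both changes are CE preserving contractions.

\textit{Part 2.} It suffices to show that $p_k(F_\epsilon,G)\to0$. Suppose instead that it stays bounded away from zero along a sequence $\epsilon\to0$. The terminal measures $\nu_T$ are dominated by $\nu_0$. By the Arzel\`a--Ascoli theorem, we may assume that they converge in norm to an atomless measure $\nu_\infty$. By (\ref{e:bal}), $\nu_T([0,p^*])\ge X_s-\zeta_\epsilon$, so $\nu_\infty([0,p^*])>0$. Hence $b=\min\operatorname{supp}\nu_\infty$ lies in $(0,p^*)$. Note also that $q^*\le T\le q^*+\zeta_\epsilon$.

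The following bounds are uniform over $t<q^*$ and over sufficiently small $\epsilon$ in the sequence. For each fixed $x>b$, the probability $A(x)$ is bounded away from zero, since $\nu_t\ge\nu_T$. At $x=(b+p^*)/2$, the probability $B(x)$ is at least a positive multiple of $\mu_t((p^*,1])\ge q^*-t$. By (\ref{e:length}), $\E N\le L_1/(q^*-t)$ for a constant $L_1$.

Let $I=[b-\delta,b]$, with $\delta>0$ small. A given offer comes from a seller in $I$ with probability at most $k\nu_t(I)/(1-q^*)$. Under the ZI rule, such a seller asks at most $b+\delta$ with probability at most $2\delta/(1-b)$. An ask above $b+\delta$ can win only if no ask of at most $b+\delta$ precedes it. Summing over the position of the winning ask in these two cases,
\[
\Pr(C\in I)\le\frac{k\,\nu_t(I)}{1-q^*}\left(\frac{2\delta}{1-b}\,\E N+\frac1{A(b+\delta)}\right).
\]
Fix $\delta$ small enough that, for some constant $L_2$,
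\[
-\frac d{dt}\log\nu_t(I)\le\frac1{2(q^*-t)}+L_2 .
\]
Since $\nu_0(I)>0$, integration gives $\nu_t(I)\ge c\sqrt{q^*-t}$ for some $c>0$. The mass of trades after time $t$ is at most $q^*-t+\zeta_\epsilon$. Letting $\epsilon\to0$, we obtain
\[
\nu_\infty(I)\ge c\sqrt{q^*-t}-(q^*-t).
\]
This is positive for $t$ near $q^*$, contradicting the definition of $b$.

\textit{Part 3.} The markets $(F_\epsilon,G)$ belong to the stated class. So do the markets $(F,G_\epsilon)$, where $G_\epsilon$ is the image of $G$ under the piecewise linear map that fixes $[0,p^*+\epsilon]$, sends $p^*+2\epsilon$ to $1-\epsilon$, and sends $\bar v_s$ to $1$. In these markets $X_b$ is bounded away from zero, while
\[
X_s\le1-F(1-\epsilon)+G(p^*+2\epsilon)-G(p^*)\to0 .
\]
If their closing prices did not tend to $\bar v_b$, some limit $\mu_\infty$ of the measures $\mu_T$ would have $a=\max\operatorname{supp}\mu_\infty\in(p^*,\bar v_b)$. The interval $[a,a+\delta]$ has positive initial mass, and a ZI buyer in it bids at least $a-\delta$ with probability at most $2\delta/a$. The mirror image of part 2 then gives $\mu_\infty([a,a+\delta])>0$ for small $\delta$, a contradiction. The interval of closing prices therefore contains $(0,\bar v_b)$.
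\end{proof}

\end{document}
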